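\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The optimal drift classes for existence of weak solutions\\ of the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $\partial_t\rho=\Delta\rho^m-\nabla\cdot(V\rho)$ in $\R^d$ for $m>1$ and $d\ge2$, and determine all pairs $(q_1,q_2)$ such that a weak solution exists for every $V\in L^{q_2}_tL^{q_1}_x$ and every initial probability measure. With $\kappa=1+d(m-1)$, this happens if and only if $\frac d{q_1}+\frac\kappa{q_2}\le\kappa$ and either $q_1>\frac{md}\kappa$ or $q_1=\frac{md}\kappa\ge2$. The range goes beyond the scaling invariant classes of Hwang, Kang and Kim, and there is no upper bound on $m$. The main tool is an estimate of $\rho$ by the $L^1$ norm of $V\rho$, obtained from Wasserstein projections. Outside the range, existence fails even for smooth data. We also show that $L^q$-weak solutions of finite energy need not exist when $q<m-1$, a case which those authors left open.
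\end{abstract}

\section{Introduction}

We are concerned with the \emph{porous medium equation} (PME) with a drift in divergence form,
\begin{equation}\label{E}
\begin{cases}
\partial_t\rho=\nabla\cdot(\nabla\rho^m-V\rho)&\text{in } Q_T:=\R^d\times(0,T),\\
\rho(\cdot,0)=\rho_0&\text{on }\R^d,
\end{cases}
\end{equation}
where $m>1$, $d\ge2$ and $0<T<\infty$. The vector field $V$ is only assumed to belong to $L^{q_1,q_2}_{x,t}:=L^{q_2}(0,T;L^{q_1}(\R^d))$. The answer to the existence problem will be expressed through the numbers
\[
\kappa:=1+d(m-1),\qquad q_*:=\frac{md}{\kappa},\qquad r_*:=q_*'=\frac{md}{d-1}.
\]

Hwang, Kang and Kim \cite[Theorems 2.3 and 2.7]{HKK} constructed solutions of \eqref{E} for data in $L^q$ under the conditions
\begin{equation}\label{old}
q\ge\max\{1,m-1\},\qquad \frac d{q_1}+\frac{2+q_{m,d}}{q_2}\le1+q_{m,d},\qquad 2\le q_2\le\frac{q+m-1}{m-1},
\end{equation}
where $q_{m,d}=d(m-1)/q$. The last inequality is strict if $d=2$, and finite entropy and a finite moment are needed if $q=1$. They left the case $1<q<m-1$ open. Bounded domains were treated in \cite{HKK2}. With Park \cite{HKKP}, they allowed measure data in a bounded domain, where general drifts require $m\le2$. For drifts without a condition on their derivatives, these PME results all assume
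\begin{equation}\label{scaling}
\frac d{q_1}+\frac{\kappa+1}{q_2}\le\kappa,\qquad q_1,q_2\ge2 .
\end{equation}
Equality in the first condition describes the classes invariant under the scaling that preserves mass,
\begin{equation}\label{rescale}
(\rho,V)\longmapsto\big(k^d\rho(kx,k^{\kappa+1}t),\ k^\kappa V(kx,k^{\kappa+1}t)\big).
\end{equation}

Scaling turns out not to be the threshold for existence. A bump of unit mass and radius $\ell$ is held together by a drift of size $\ell^{-\kappa}$. The scaling condition prevents a drift of small norm from doing this for the diffusion time $\ell^{\kappa+1}$. A solution, however, can survive concentration. It breaks down if the bump can be held for the longer time $\ell^\kappa$, in which such a drift moves it over a unit distance. This suggests the first condition below. The second one comes from bumps of small mass.

\begin{defn}
A pair $(q_1,q_2)\in[1,\infty]^2$ is \emph{admissible} if
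\begin{equation}\label{adm}
\frac d{q_1}+\frac\kappa{q_2}\le\kappa,\qquad\text{and either}\quad q_1>q_*\quad\text{or}\quad q_1=q_*\ge2 .
\end{equation}
\end{defn}

Note that $q_*\ge2$ means $m\le2-\frac2d$. We prove that \eqref{E} is solvable for all drifts in $L^{q_1,q_2}_{x,t}$ and all initial probability measures exactly when $(q_1,q_2)$ is admissible; see Table~\ref{tab}.

\begin{table}[hbt]
\centering\small
\caption{Summary of the results. In the last four rows, $\frac d{q_1}+\frac\kappa{q_2}\le\kappa$.}\label{tab}
\smallskip
\begin{tabular}{|c|c|c|}\hline
\textbf{Exponents}&\textbf{Conclusion}&\textbf{Proof}\\\hline\hline
$d/q_1+\kappa/q_2>\kappa$&existence can fail&Section~\ref{SS:line}\\\hline
$q_1>q_*$&existence&Sections~\ref{SS:flux} and \ref{S:exist}\\\hline
$q_1=q_*$, \ $m\le2-2/d$&existence&Sections~\ref{SS:edge} and \ref{S:exist}\\\hline
$q_1=q_*$, \ $m>2-2/d$&existence can fail&Section~\ref{SS:ci}\\\hline
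$q_1<q_*$&existence can fail&Section~\ref{SS:spike}\\\hline
\end{tabular}
\end{table}

For $m=1$, the first inequality in \eqref{adm} is Krylov's condition $\frac d{q_1}+\frac1{q_2}\le1$ for weak existence of solutions to It\^o equations \cite{K1,K2}. He reverses the order of integration when $q_1<q_2$. The order used here was treated under the strict inequality by Butkovsky and Gallay \cite{BG}. Those results concern nondegenerate noise, whereas in \eqref{E} the diffusion degenerates and one must also pass to the limit in $\rho^m$.

Our main estimate differentiates, along the solution, the Wasserstein distance to the densities below a given height, and selects this height by an optimization. Gaining integrability from the Monge--Amp\`ere equation is an idea of Alexandrov and Krylov, which Serre \cite{S} implemented with optimal transport. The projection we use was studied in \cite{DMSV}. Compactness comes from one step of the scheme of \cite{JKO}, in the spirit of the flow interchange method \cite{MMS}. The counterexample for $q_1=q_*$ is a finite convex integration scheme. It borrows the defect field from \cite{MS}, concentration in time from \cite{CL}, and moving blobs from \cite{BCK}.

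Section~\ref{S:main} contains the statements and Section~\ref{S:prelim} the preliminaries. A priori estimates are derived in Section~\ref{S:apriori}, existence is proved in Section~\ref{S:exist}, and the counterexamples occupy Section~\ref{S:non}.

\section{Main results}\label{S:main}

We use the following notation.
\begin{itemize}
\item $\cP$ is the set of probability measures on $\R^d$, $\cP_2$ is the subset with finite second moment, and $W_2$ is the Wasserstein distance. Measures are identified with their densities, and $\rho_t=\rho(\cdot,t)$.
\item $\|\cdot\|_r$ is the norm of $L^r(\R^d)$ and $r'$ is the conjugate exponent. By $\eta_\eps$ we denote a standard mollifier supported in $\overline{B_\eps}$.
\item $p(\rho)=m'\rho^{m-1}$ and $\cU(\rho)=\frac1{m-1}\int\rho^m\,dx$, so that $\nabla\rho^m=\rho\nabla p(\rho)$.
\end{itemize}

\begin{defn}\label{D:weak}
A narrowly continuous curve $\rho:[0,T]\to\cP$ is a \textbf{weak solution} of \eqref{E} if $\rho(0)=\rho_0$, $\rho\in L^m(Q_T)$, $\rho V\in L^1(Q_T)$, and
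\begin{equation}\label{weak}
\iint_{Q_T}\{\rho\varphi_t+\rho^m\Delta\varphi+\rho V\cdot\nabla\varphi\}\,dx\,dt=-\int\varphi(\cdot,0)\,d\rho_0
\end{equation}
for all $\varphi\in C_c^\infty(\R^d\times[0,T))$. It is an \textbf{$L^q$-weak solution} if, in addition, $\rho\in L^\infty(0,T;L^q)$ and $\nabla\rho^{\frac{q+m-1}2}\in L^2(Q_T)$.
\end{defn}

The second notion is that of \cite[Definition 2.1]{HKK} for unit mass. Narrow continuity is no restriction: a nonnegative $\rho\in L^\infty(0,T;L^1)$ with the stated integrability that satisfies \eqref{weak} conserves mass and has a narrowly continuous representative.

\subsection{Existence results}

\begin{theorem}\label{T:exist}
Let $m>1$, $d\ge2$, and let $(q_1,q_2)$ be admissible. For every $\rho_0\in\cP$ and $V\in L^{q_1,q_2}_{x,t}$ there is a weak solution of \eqref{E} such that
\begin{equation}\label{main}
\iint_{Q_T}\rho|V|\,dx\,dt+\int_0^T\|\rho_t\|_r^{r'\kappa/d}\,dt\le C\qquad\text{for every }1<r<r_*.
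\end{equation}
Here $C=C(m,d,q_1,q_2,r,T,\|V\|_{L^{q_1,q_2}_{x,t}})$ does not depend on $\rho_0$. If $q_1=q_*$, then $r=r_*$ is allowed.
\end{theorem}

\begin{remark}
(i) The choice $r=m+\frac1d$ gives $\rho\in L^{m+1/d}(Q_T)$.

(ii) Every pair in \eqref{old} satisfies \eqref{adm} with strict inequalities; see Figure~\ref{fig}. New cases include $V\in L^1_tL^\infty_x$, and $V\in L^s(Q_T)$ for all $s\ge1+\frac d\kappa$. This exponent tends to $1$ as $m\to\infty$.

(iii) Theorem~\ref{T:exist} asserts neither uniqueness nor an energy inequality. Theorem~\ref{T:energy} shows that the latter is impossible in general. Divergence-free drifts, for which other ranges are available \cite{HKK,HKK2,HKKP}, are not studied here.
\end{remark}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0)--(0,4)--(2.22,1.33)--(2.22,0)--cycle;
\fill[gray!70] (0,0)--(0,2)--(1,2)--(1.78,1.33)--(1.78,0)--cycle;
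\draw[->] (0,0)--(4.2,0) node[right]{\scriptsize $1/q_1$};
\draw[->] (0,0)--(0,4.5) node[left]{\scriptsize $1/q_2$};
\draw[thick] (0,4) node[left]{\scriptsize\bf A}--(2.22,1.33) node[right]{\scriptsize\bf B};
\draw[thick,dashed] (2.22,1.33)--(2.22,0) node[below]{\scriptsize\bf C};
\draw[dotted,thick] (0,2.86)--(3.33,0);
\draw (4.5,3.6) node[right]{\scriptsize ${\bf A}=(0,1)$, \ ${\bf B}=(1/q_*,1/m')$, \ ${\bf C}=(1/q_*,0)$};
\draw (4.5,3.0) node[right]{\scriptsize dark: pairs in \eqref{old} and their embeddings in time};
\draw (4.5,2.4) node[right]{\scriptsize dotted: the scaling invariant line of \eqref{scaling}};
\draw (4.5,1.8) node[right]{\scriptsize $\overline{\bf BC}$ is admissible if and only if $m\le2-2/d$};
\end{tikzpicture}
\caption{The admissible region (shaded), drawn for $d=3$ and $m=3/2$.}\label{fig}
\end{figure}

\subsection{Non-existence results}

\begin{theorem}\label{T:non}
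Let $m>1$, $d\ge2$, and suppose that $(q_1,q_2)$ is not admissible. Then there are $\rho_0\in\cP\cap C_c^\infty$ and a compactly supported $V\in L^{q_1,q_2}_{x,t}$ for which \eqref{E} has no weak solution.
\end{theorem}

In each example the solution is classical and unique for $t<T$. If $q_1\ge q_*$, it has no narrow limit as $t\to T$. If $q_1<q_*$, the flux $\rho V$ is not integrable near $t=T$.

\begin{theorem}\label{T:energy}
Let $m>1$, $d\ge2$, $1\le q<\infty$ and $q_1,q_2\in[1,\infty]$. Suppose that $q<m-1$ or $\min\{q_1,q_2\}<2$. Then there are $\rho_0\in\cP\cap C_c^\infty$ and a compactly supported $V\in L^{q_1,q_2}_{x,t}$ for which \eqref{E} has no $L^q$-weak solution. If $q<m-1$, then $V$ can be taken bounded.
\end{theorem}

Thus the restriction $q\ge m-1$ in \eqref{old} is necessary for $L^q$-weak solutions, and it is the gradient condition that fails without it. A related example, in which the estimate for $\nabla\rho^{m/2}$ fails when $m>2$, appears in \cite{HKKP}.

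\section{Preliminaries}\label{S:Preliminaries}\label{S:prelim}

\subsection{Regular solutions}

\begin{lemma}[{\cite[Proposition 5.3]{HKK}}]\label{L:reg}
If $\rho_0\in\cP\cap C_c^\infty$ and $V\in C_c^\infty(\R^{d+1})$, then \eqref{E} has a weak solution that is bounded, compactly supported in $\R^d\times[0,T]$, absolutely continuous in $t$ with respect to $W_2$, and satisfies $\nabla\rho^{m/2}\in L^2(Q_T)$.
\end{lemma}

We call these \emph{regular solutions}. They satisfy $\nabla\rho^m\in L^1\cap L^2(Q_T)$.

\subsection{Wasserstein space}

Let $\rho,\sigma\in\cP_2$ be densities, with $\sigma$ compactly supported. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{V}, the optimal map from $\rho$ to $\sigma$ is $S=\nabla u$, with $u$ convex and Lipschitz on $\R^d$. Its Alexandrov Hessian satisfies
\[
J:=\det D^2u=\rho/\sigma(S)\qquad\rho\text{-a.e.}
\]
Since $d(1-J^{1/d})\le-\log J\le\frac{J^{1-m}-1}{m-1}$, we have
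\begin{equation}\label{evi}
d\int\rho^m(1-J^{1/d})\,dx\le\cU(\sigma)-\cU(\rho)\qquad\text{whenever }\rho\in L^m .
\end{equation}

The next lemma is a version of the usual formula for the derivative of $W_2^2$. The exceptional set of times does not depend on $\sigma$.

\begin{lemma}\label{L:der}
Let $\rho_t$ be a narrowly continuous curve of probability densities with bounded second moments, and let $\partial_t\rho=\Delta P-\nabla\cdot F$. Assume that $0\le P\in L^1(0,T;W^{1,1})$, that $(1+|x|)F\in L^1(Q_T)$, and that $P$ and $F$ vanish a.e.\ on $\{\rho=0\}$. Then the following holds for a.e.\ $t$. If $\sigma$ is a compactly supported probability density, $w$ is a bounded vector field, and $Y_h(y)=y+hw(y)+o(h)$ uniformly, then
\[
\limsup_{h\downarrow0}\frac{W_2^2(\rho_{t+h},(Y_h)_\#\sigma)-W_2^2(\rho_t,\sigma)}{2h}\le d\int P(1-J^{1/d})+\int\big(F-\rho\,w(S)\big)\cdot(x-S),
\]
where $S$ and $J$ are associated with $\rho_t$ and $\sigma$.
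\end{lemma}

\begin{proof}
The field $j=F-\nabla P$ is integrable and vanishes a.e.\ on $\{\rho=0\}$. By the superposition principle \cite[Theorem 3.4]{AC}, there is a random absolutely continuous path $X$ such that $X_t$ has law $\rho_t$ and $\dot X_t=(j/\rho)(X_t,t)$. Since $\mathbb E\int|\dot X|\,dt=\|j\|_{L^1}$, the map $t\mapsto X_t\in L^1(\mathbb P)$ is absolutely continuous and a.e.\ differentiable. Testing the equation with truncations of $|x|^2$ shows that $\frac12\mathbb E|X_t|^2$ is absolutely continuous, with derivative $d\int P+\int F\cdot x$.

Fix $t$ at which both derivatives exist and are given by these formulas, and $P_t\in W^{1,1}$. We have $W_2^2(\rho_{t+h},(Y_h)_\#\sigma)\le\mathbb E|X_{t+h}-Y_h(S(X_t))|^2$, with equality at $h=0$. Expand the square. As $S$ is bounded, each term can be differentiated, and the upper limit is at most
\[
d\int P+\int\nabla P\cdot S+\int\big(F-\rho\,w(S)\big)\cdot(x-S).
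\]
Mollifying $u$ and using Fatou's lemma, we get $\int\nabla P\cdot\nabla u\le-\int P\operatorname{tr}D^2u\le-d\int PJ^{1/d}$.
\end{proof}

\subsection{Projection onto bounded densities}

For $s>0$ put $\Lambda=s^{-d}$ and $E_s(\rho)=\min\{W_2^2(\rho,\sigma):\sigma\in\cP_2,\ \sigma\le\Lambda\}$. The saturation property in the next proof is from \cite{DMSV}, and (i) is in the spirit of \cite{BJR}.

\begin{lemma}\label{L:proj}
Let $\rho$ be a bounded, compactly supported probability density and let $\sigma$ be a minimizer for $E_s(\rho)$. Then $\sigma$ is compactly supported and, with constants depending only on $m$ and $d$,
\begin{itemize}
\item[(i)] $|S(x)-x|^{d+2}\le Cs^dE_s(\rho)$ for $\rho$-a.e.\ $x$;
\item[(ii)] $\int\rho^m(J^{1/d}-1)\ge c\,s\int_{\{\rho\ge2\Lambda\}}\rho^{m+1/d}$;
\item[(iii)] $E_s(\rho)\le Cs^2\big(\int(\rho-\Lambda/2)_+\big)^{1+2/d}$.
\end{itemize}
\end{lemma}

\begin{proof}
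Let $\gamma$ be the optimal plan, let $(x_0,y_0)\in\supp\gamma$, and put $D=|x_0-y_0|$. Then
\begin{equation}\label{sat}
\sigma=\Lambda\quad\text{a.e.\ in }B_D(x_0).
\end{equation}
Otherwise $\sigma\le\Lambda-\delta$ on a set $Z\subset B_{D-4\delta}(x_0)$ of positive measure, for some $\delta>0$. Redirecting a small multiple of $\gamma|_{B_\delta(x_0)\times B_\delta(y_0)}$ uniformly into $Z$ would lower the cost.

(i) Let $(x,y)\in\supp\gamma$ with $|y-\frac{x_0+y_0}2|<D/4$. Monotonicity, $(x-x_0)\cdot(y-y_0)\ge0$, gives
\[
\tfrac34D\,|x-y|\ge(x-y)\cdot(y-y_0)\ge(y-x_0)\cdot(y_0-y)\ge\tfrac3{16}D^2 .
\]
By \eqref{sat}, $E_s(\rho)\ge\Lambda|B_{D/4}|(D/4)^2$. This proves (i) and the compactness of $\supp\sigma$.

(ii) Let $A=\{\rho>0,\ S\ne x\}$. On $\{\rho>0\}\setminus A$ we have $D^2u=I$ a.e., so $J=1$ and $\rho=\sigma\le\Lambda$ there. By \eqref{sat}, $\sigma=\Lambda$ a.e.\ on $A$. Points outside $A$ do not move, and hence
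\[
\Lambda|A|=\int_A\sigma\le\int_A\rho.
\]
For a.e.\ $x\in A$, the point $S(x)$ is a Lebesgue point of $\sigma$ on the boundary of a ball in which $\sigma=\Lambda$. Thus $\sigma(S)=\Lambda$ and $J=z:=\rho/\Lambda$ on $A$. Now integrate over $A$ the inequality
\[
z^m(z^{1/d}-1)=(z^m-z)(z^{1/d}-1)+(z^{1+1/d}-z)\ge c\,z^{m+1/d}\one_{\{z\ge2\}}+\frac{z-1}d ,
\]
use $\int_A(z-1)\ge0$, and multiply by $\Lambda^m$.

(iii) Let $\nu=\int(\rho-\Lambda/2)_+$. Keep $\min\{\rho,\Lambda/2\}$ in place and convolve $(\rho-\Lambda/2)_+$ with the uniform density on a ball of volume $2\nu/\Lambda$. The result is at most $\Lambda$, and the cost is at most $C\nu(\nu/\Lambda)^{2/d}$.
\end{proof}

\section{A priori estimates}\label{S:apriori}

In this section $\rho$ is a regular solution and $\cF:=\iint_{Q_T}\rho|V|$. Lemma~\ref{L:der} is applied with $P=\rho^m$, $F=\rho V$ and $Y_h(y)=y$. No constant depends on $\rho_0$ or $V$.

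\subsection{Estimates by the total flux}\label{SS:flux}

\begin{proposition}\label{P:flux}
For $1<r<r_*$ we have $\displaystyle\int_0^T\|\rho_t\|_r^{r'\kappa/d}\,dt\le C(m,d,r,T)(1+\cF)$.
\end{proposition}

\begin{proof}
For $0<\mu\le1$ and $C_0=2^{d+2}$, define
\[
\lambda_\mu(t)=\min\Big\{\lambda\ge1:\int(\rho_t-\lambda)_+\le\mu\Big\},\qquad G_\mu(t)=\int_{\{\rho_t\ge C_0\lambda_\mu(t)\}}\rho_t^{m+1/d}.
\]

\emph{Step 1.} We claim that
\begin{equation}\label{G}
\int_0^TG_\mu\,dt\le C\mu^{1/d}(1+\cF).
\end{equation}
Choose $n$ with $2^{nd}\ge\sup\rho$. With a constant $M=M(m,d)$ to be fixed below, put
\[
\cE(t)=\max\Big\{(M\mu)^{1+2/d}s-\frac{E_s(\rho_t)}s\ :\ s=1,\tfrac12,\dots,2^{-n}\Big\}.
\]
Since $E_{2^{-n}}(\rho_t)=0$, we have $0<\cE\le(M\mu)^{1+2/d}$. Each $\sqrt{E_s}$ is $1$-Lipschitz for $W_2$, so $\cE$ is absolutely continuous.

Fix $t$, a maximizing $s$, the height $\Lambda=s^{-d}$, and a minimizer $\sigma$ for $E_s(\rho_t)$. From $\cE>0$ we get $E_s(\rho_t)\le(M\mu)^{1+2/d}s^2$, so Lemma~\ref{L:proj}(i) gives $|S-x|\le C(M\mu)^{1/d}s$. Moreover,
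\[
\cE(t+h)-\cE(t)\ge-s^{-1}\big[W_2^2(\rho_{t+h},\sigma)-W_2^2(\rho_t,\sigma)\big].
\]
Lemmas~\ref{L:der} and \ref{L:proj}(ii) therefore yield, for a.e.\ $t$,
\begin{equation}\label{dE}
\cE'(t)\ge c\int_{\{\rho_t\ge2\Lambda\}}\rho_t^{m+1/d}-C(M\mu)^{1/d}\int\rho_t|V|.
\end{equation}

Next we bound $\Lambda$. If $s<1$, comparison of $s$ with $2s$ gives $E_{2s}(\rho_t)\ge2(M\mu)^{1+2/d}s^2$. By Lemma~\ref{L:proj}(iii),
\[
\int(\rho_t-2^{-d-1}\Lambda)_+\ge cM\mu>\mu,
\]
provided that $M$ is large. Hence $2\Lambda\le C_0\lambda_\mu(t)$. This is also true if $s=1$. Integration of \eqref{dE} proves \eqref{G}.

\emph{Step 2.} Let $a=\kappa/d=m-1+\frac1d$, and define $K>1$ by $K^{1-1/d}=2C_0^a$. Write $\lambda_k$ and $G_k$ for $\lambda_\mu$ and $G_\mu$ with $\mu=K^{-k}$, so that $\lambda_0=1$. If $\lambda_{k+1}>C_0\lambda_k$, then $\int(\rho-\lambda_{k+1})_+=K^{-k-1}$, and hence $G_k\ge K^{-k-1}\lambda_{k+1}^a$. In every case,
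\[
\lambda_{k+1}^a\le C_0^a\lambda_k^a+K^{k+1}G_k .
\]
By \eqref{G}, the numbers $b_k=K^{-k(1-1/d)}\int_0^T\lambda_k^a\,dt$ satisfy $b_{k+1}\le\frac12b_k+C(1+\cF)$. Since $b_0=T$, they are bounded by $C(1+\cF)$. On the other hand,
\[
\int\rho^r=r(r-1)\int_0^\infty\lambda^{r-2}\int(\rho-\lambda)_+\,dx\,d\lambda\le C\sum_{k\ge0}K^{-k}\lambda_k^{r-1}.
\]
If $1+a\le r<r_*$, we raise this to the power $\frac a{r-1}\le1$ and integrate in time:
\[
\int_0^T\|\rho_t\|_r^{r'a}\,dt\le C\sum_{k\ge0}K^{-k\left(\frac a{r-1}-1+\frac1d\right)}b_k .
\]
The series converges because $r<r_*$ means $\frac a{r-1}>1-\frac1d$. Smaller values of $r$ follow, since $\|\rho\|_r^{r'}=(\int\rho^{r-1}\rho)^{1/(r-1)}$ is nondecreasing in $r$ by Jensen's inequality.
\end{proof}

\subsection{Estimates for the case $q_1=q_*\ge2$}\label{SS:edge}

\begin{proposition}\label{P:edge}
If $q_*\ge2$, then $\displaystyle\int_0^T\|\rho_t\|_{r_*}^m\,dt\le C(m,d,T)\Big(1+\int_0^T\|V_t\|_{q_*}^{m'}\,dt\Big)$.
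\end{proposition}

\begin{proof}
Here $d\ge3$, $m<2$ and $r_*\le2$. Let $\Psi(0)=0$ and $\Psi'(z)=\min\{(z-1)_+,1\}$. For $j\ge0$ set
\[
\mu_j=2^j\!\int\Psi(2^{-j}\rho)\le1,\qquad e_j=|\{\rho\ge2^j\}|,\qquad D_j=\{2^j<\rho<2^{j+1}\},\qquad A=\sum_{j\ge0}2^{jm}e_j^{1-1/d}.
\]
Only finitely many of these are nontrivial. Since $\partial_t\rho\in L^2(0,T;H^{-1})$, the standard chain rule \cite{AL} allows the test function $\Psi'(2^{-j}\rho)\in L^2(0,T;H^1)$. Young's inequality, followed by Sobolev's inequality for this test function, gives
\begin{align*}
\mu_j'&\le-c\,2^{j(m-2)}\int_{D_j}|\nabla\rho|^2+C\,2^{j(2-m)}\int_{D_j}|V|^2\\
&\le-c\,2^{jm}e_{j+1}^{1-2/d}+C\,2^{j(2-m)}\int_{D_j}|V|^2 .
\end{align*}
We multiply by $w_j=(2^{-j}\mu_j)^{1/d}$. Using $e_i\le A^{d/(d-1)}2^{-ir_*}$ and $r_*>1$, we find
\[
\tfrac12e_{j+1}\le w_j^d\le\sum_{i\ge j}2^{i+1-j}e_i\le CA^{\frac d{d-1}}2^{-jr_*}.
\]
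The quantity $\cE=\frac d{d+1}\sum_j2^{-j/d}\mu_j^{1+1/d}$ lies in $[0,C]$, and $\cE'=\sum_jw_j\mu_j'$. Since $e_0\le1$ and $m+r_*/d=r_*$, it follows that
\[
\cE'\le-c(A-1)+CA^{\frac1{d-1}}\int_{\{\rho>1\}}|V|^2\rho^{2-r_*}.
\]
We also have $\|\rho\one_{\{\rho>1\}}\|_{r_*}^m\le C(\sum_j2^{jr_*}e_j)^{1-1/d}\le CA$. By the inequalities of H\"older and Young, the last term in the bound for $\cE'$ is at most
\[
CA^{\frac1{d-1}+\frac{2-r_*}m}\|V\|_{q_*}^2=CA^{\frac2m-1}\|V\|_{q_*}^2\le\tfrac c2A+C\|V\|_{q_*}^{m'}.
\]
Integrate in time and use $\|\rho\|_{r_*}^m\le C(1+A)$.
\end{proof}

\subsection{Estimates for compactness}

\begin{proposition}\label{P:comp}
For $0<\ell<1$ and $\eps>0$,
\[
\int_0^T\cU(\rho_t)\,dt\le\int_0^T\cU(\rho_t*\eta_\eps)\,dt+C(m,d)\,\ell\,(1+\cF)+T\eps^2\ell^{-\kappa-1}.
\]
\end{proposition}

\begin{proof}
Let $\tau=\ell^{\kappa+1}$ and $\mathcal G(t)=\min_\sigma\{\frac12W_2^2(\rho_t,\sigma)+\tau\,\cU(\sigma)\}$. The competitor $\rho_t*\eta_\ell$ shows that $0\le\mathcal G\le C\ell^2$. In particular, minimizers lie within distance $C\ell$ of $\rho_t$, and so $\mathcal G$ is absolutely continuous.

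Let $\sigma$ be a minimizer, $\gamma$ the optimal plan, and $(x_0,y_0)\in\supp\gamma$. The set $Z=B_\ell(x_0)\cap\{\sigma\le2/|B_\ell|\}$ has measure at least $|B_\ell|/2$. Redirect a small multiple of $\gamma|_{B_\ell(x_0)\times B_\ell(y_0)}$, of mass $\delta$, uniformly into $Z$. Then $\tau\,\cU$ increases by at most $C\delta\tau\ell^{-d(m-1)}=C\delta\ell^2$, and $W_2^2$ increases by at most $\delta\big(4\ell^2-(|x_0-y_0|-2\ell)_+^2\big)$. Minimality forces $|x_0-y_0|\le C\ell$.

Thus $\sigma$ is compactly supported, and Lemma~\ref{L:der} together with \eqref{evi} gives, for a.e.\ $t$,
\[
\mathcal G'(t)\le\cU(\sigma)-\cU(\rho_t)+C\ell\int\rho_t|V| .
\]
Finally, $\cU(\sigma)\le\mathcal G(t)/\tau\le\cU(\rho_t*\eta_\eps)+\eps^2/(2\tau)$. Integrate in time.
\end{proof}

\section{Existence of weak solutions}\label{S:exist}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
As $T<\infty$, we may lower $q_2$ until $\frac d{q_1}+\frac\kappa{q_2}=\kappa$. Then $q_2'=q_1\kappa/d\ge m$ and $q_2<\infty$.

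Choose $\rho_{0,n}\in\cP\cap C_c^\infty$ converging narrowly to $\rho_0$. By mollification and cutoff, choose $V_n\in C_c^\infty(\R^{d+1})$ with $\|V_n\|_{L^{q_1,q_2}_{x,t}}\le\|V\|_{L^{q_1,q_2}_{x,t}}$. Along a subsequence, $V_n\to V$ a.e.\ and $\|V_n(t)\|_{q_1}\le g(t)$ for some $g\in L^{q_2}(0,T)$. If $q_1<\infty$, the convergence also holds in norm. Let $\rho_n$ be the corresponding regular solutions and $\cF_n=\iint\rho_n|V_n|<\infty$.

\emph{Uniform bounds.} We have $\cF_n\le\|V\|_{L^{q_1,q_2}_{x,t}}\|\rho_n\|_{L^{q_1',q_2'}_{x,t}}$. The last factor equals $1$ if $q_1=\infty$, and it is bounded by Proposition~\ref{P:edge} if $q_1=q_*$. If $q_*<q_1<\infty$, Proposition~\ref{P:flux} with $r=q_1'$ gives
\[
\cF_n\le C\|V\|_{L^{q_1,q_2}_{x,t}}(1+\cF_n)^{1/q_2'},\qquad q_2'>1.
\]
So $\cF_n$ is bounded in all cases. Consequently $\rho_n$ satisfies \eqref{main} uniformly, and it is bounded in $L^{q_1',q_2'}_{x,t}$ and in $L^{m+1/d}(Q_T)$.

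\emph{Narrow convergence.} The functions $h_n(t)=\int(\rho_n^m+\rho_n|V_n|)\,dx$ are equi-integrable on $(0,T)$. Indeed, $\int\rho_n^m\le(\int\rho_n^{m+1/d})^{1-1/\kappa}$ and $\int\rho_n|V_n|\le g\|\rho_n\|_{q_1'}$. For $\varphi\in C^2_b(\R^d)$,
\[
\Big|\frac d{dt}\int\rho_n\varphi\Big|\le(\|\Delta\varphi\|_\infty+\|\nabla\varphi\|_\infty)\,h_n(t).
\]
This gives equicontinuity in $t$. Taking $\varphi=\varphi_0(\cdot/R)$, with $\varphi_0=0$ on $B_1$ and $\varphi_0=1$ outside $B_2$, gives uniform tightness. Along a subsequence, $\rho_n(t)\to\rho(t)$ narrowly for every $t$, where $\rho:[0,T]\to\cP$ is narrowly continuous and $\rho(0)=\rho_0$. Moreover $\rho_n\rightharpoonup\rho$ in $L^m(Q_T)$.

\emph{Strong convergence.} For fixed $\eps$, the functions $\rho_n(t)*\eta_\eps$ are uniformly bounded. They converge to $\rho(t)*\eta_\eps$ pointwise, and in $L^1$ by Scheff\'e's lemma. Proposition~\ref{P:comp} and $\cU(\rho*\eta_\eps)\le\cU(\rho)$ now give
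\[
\limsup_{n\to\infty}\int_0^T\cU(\rho_n)\,dt\le\int_0^T\cU(\rho)\,dt+C\ell+T\eps^2\ell^{-\kappa-1}.
\]
Let $\eps\to0$ and then $\ell\to0$. By uniform convexity, $\rho_n\to\rho$ in $L^m(Q_T)$, and a.e.\ along a further subsequence.

\emph{Passage to the limit.} Only the drift term in \eqref{weak} remains. If $q_1<\infty$, it converges because $V_n\to V$ strongly in $L^{q_1,q_2}_{x,t}$ and $\rho_n\rightharpoonup\rho$ in the dual space. If $q_1=\infty$, then $\rho_n(t)\to\rho(t)$ in $L^1$ for a.e.\ $t$, and we use dominated convergence with the majorant $g$. Fatou's lemma gives \eqref{main}.
\end{proof}

\section{Proofs of the non-existence results}\label{S:non}

By \eqref{rescale} we may assume $T=1$. Let $U$ be the probability density equal to $c\,e^{-1/(1-|x|^2)}$ in $B_1$ and to $0$ elsewhere. All its positive powers are smooth, and it is a stationary solution for the drift $V_0=\nabla p(U)$. More generally,
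\begin{equation}\label{kin}
\partial_t\bar\rho+\nabla\cdot j=0\quad\Longrightarrow\quad\bar\rho\ \text{solves the equation with}\ V=\nabla p(\bar\rho)+j/\bar\rho .
\end{equation}

\subsection{Uniqueness for smooth drifts}

We call $(\bar\rho,V)$ a \emph{classical pair} on a compact interval $I$ if the following hold. The density $\bar\rho$ is continuous, has unit mass and solves the equation with drift $V$. Both $\bar\rho$ and $V$ are compactly supported. Finally, $I$ splits into finitely many intervals on whose closures $\bar\rho$, $\bar\rho^{m-1}$ and $V$ are smooth; $V$ may jump in time at their endpoints.

The next lemma adapts the Wasserstein argument of \cite[Section 7]{HKK} to solutions with no gradient information.

\begin{lemma}\label{L:uniq}
If $(\bar\rho,V)$ is a classical pair on $[0,t_1]$, then every weak solution $\rho$ with drift $V$ and datum $\bar\rho(0)$ equals $\bar\rho$ on $[0,t_1]$.
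\end{lemma}

\begin{proof}
Testing with truncations of $|x|^2$ shows that $\rho$ has bounded second moments. Lemma~\ref{L:der} applies to $\rho^\eps=\rho*\eta_\eps$ with $P=\rho^m*\eta_\eps$ and $F=(\rho V)*\eta_\eps$. Note that $P\ge(\rho^\eps)^m$ and $|F-\rho^\eps V|\le C\eps\rho^\eps$. The density $\bar\rho$ is transported by the flow of $w=V-\nabla p(\bar\rho)$.

Consider
\[
f(t)=\tfrac12W_2^2(\rho^\eps_t,\bar\rho_t)=\tfrac12\int|x|^2\rho^\eps_t+\tfrac12\int|y|^2\bar\rho_t-\max_\gamma\int x\cdot y\,d\gamma ,
\]
where $\gamma$ ranges over couplings. This function is absolutely continuous, because $y$ and $w$ are bounded and the process $X$ of Lemma~\ref{L:der} is absolutely continuous in $L^1(\mathbb P)$. Displacement convexity of $\cU$ \cite[Theorem 10.4.6 and Section 10.1.1]{AGS} gives
\[
\int\rho^\eps\,\nabla p(\bar\rho)(S)\cdot(x-S)\le\cU(\rho^\eps)-\cU(\bar\rho).
\]
Combining this with Lemma~\ref{L:der} and \eqref{evi}, we obtain
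\begin{align*}
f'&\le d\int\big(P-(\rho^\eps)^m\big)+\int\big(F-\rho^\eps V(S)\big)\cdot(x-S)\\
&\le d\int\big(\rho^m-(\rho^\eps)^m\big)+C(f+\eps^2).
\end{align*}
Since $f(0)\le\eps^2$ and $\rho^\eps\to\rho$ in $L^m(Q_T)$, Gr\"onwall's inequality shows that $f\to0$ as $\eps\to0$.
\end{proof}

To prove Theorem~\ref{T:non}, it is therefore enough to find $(\bar\rho,V)$ that is classical on $[0,t_1]$ for every $t_1<1$, with $V\in L^{q_1,q_2}_{x,t}$ of bounded support, such that $\bar\rho_t$ has no narrow limit as $t\to1$ or $\bar\rho V\notin L^1(Q_1)$. The next three subsections cover all pairs that are not admissible.

\subsection{Non-existence for the case $d/q_1+\kappa/q_2>\kappa$}\label{SS:line}

Let $\ell=(1-t)^{1/\kappa}$, $z=e_1\sin\log(1-t)$ and $y=(x-z)/\ell$. With $\psi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, put
\[
\bar\rho=\ell^{-d}U(y),\qquad V=\nabla p(\bar\rho)+\psi(y)(\dot z+\dot\ell\,y).
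\]
This is a solution by \eqref{kin}, and $|V|\le C(1-t)^{-1}\one_{\{|y|<2\}}$. Hence $\|V_t\|_{q_1}\le C(1-t)^{-1+d/(\kappa q_1)}$, which belongs to $L^{q_2}(0,1)$. The center of mass $z(t)$ has no limit, so neither has $\bar\rho_t$.

\subsection{Non-existence for the case $q_1<q_*$}\label{SS:spike}

Since $\frac{d-1}m(m-1)+1=\frac d{q_*}<\frac d{q_1}$, we can choose $\beta$ with
\[
\tfrac{d-1}m<\beta<d-1,\qquad\beta(m-1)+1<d/q_1 .
\]
Let $\psi\in C_c^\infty(B_{1/2})$ be radial and nonnegative, with $\psi(0)>0$ and $\int\psi=1$. Put
\[
\ell=(1-t)^k,\quad k=\max\Big\{1,\frac1{\beta m-d+1}\Big\},\qquad g=\psi\,(|x|^2+\ell^2)^{-\beta/2},\qquad\bar\rho=U+\delta\Big(g-\psi\int g\Big).
\]
As $\int g\le C$, for small $\delta$ the density $\bar\rho$ is comparable to $(|x|+\ell)^{-\beta}$ in $B_{1/2}$. Also $|\partial_t\bar\rho|+|\nabla\bar\rho|\le C(|x|+\ell)^{-\beta-1}$ there.

The field $j=-x\int_0^1s^{d-1}\partial_t\bar\rho(sx,t)\,ds$ satisfies $\partial_t\bar\rho+\nabla\cdot j=0$. It is supported in $B_{1/2}$, because $\partial_t\bar\rho$ is radial with mean zero, and $|j|\le C\bar\rho$, because $\beta<d-1$. The drift in \eqref{kin} thus satisfies $|V|\le C|x|^{-\beta(m-1)-1}\one_{B_1}$, so $V\in L^{q_1,\infty}_{x,t}$. On the other hand, Sobolev's inequality gives
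\[
\int\bar\rho|V|\ge\|\nabla\bar\rho^m\|_1-C\ge c\|\bar\rho^m\|_{\frac d{d-1}}-C\ge c\,\ell^{d-1-\beta m}-C\ge\frac c{1-t}-C .
\]
Hence $\bar\rho V\notin L^1(Q_1)$.

\subsection{Non-existence for the case $q_1=q_*<2$}\label{SS:ci}

In this subsection $q=q_*\in(1,2)$, $\omega=q/m'=1-1/\kappa$ and $\Omega=B_{1/2}$. We write $[f]_r=\sup_t\|f_t\|_r$. The letter $C$ denotes constants that depend only on $m$ and $d$.

A \emph{state} on a compact interval $I$ is a triple $(\rho,V,R)$ satisfying
\begin{equation}\label{defect}
\partial_t\rho-\Delta\rho^m+\nabla\cdot(\rho V+R)=0
\end{equation}
and the following conditions:
\begin{itemize}
\item $\rho$ is continuous, positive on $\overline\Omega\times I$, and equal to $U$ at both ends of $I$;
\item $\rho-U$, $V-V_0$ and $R$ vanish for $x$ outside a compact subset of $\Omega$;
\item $I$ splits into finitely many intervals on whose closures $\rho$, $V$ and $R$ are smooth.
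\end{itemize}
A state with $R=0$ is a classical pair. The first lemma below lowers the defect $R$ at a small cost in $V$. The second removes it at a bounded cost, and only there is $q<2$ essential.

\begin{lemma}\label{L:A}
Let $(\rho,V,R)$ be a state with $[R]_1<\Phi$, and let $0<a\le\frac12$ and $\delta>0$. Then there is a state $(\rho',V',R')$ with
\[
[\rho'-\rho]_1<\delta,\qquad[R']_1<(1-\tfrac{a^2}2)\Phi,\qquad[V']_q^q\le[V]_q^q+Ca^{1+q}\Phi^\omega .
\]
\end{lemma}

\begin{lemma}\label{L:B}
Let $(\rho,V,R)$ be a state with $[R]_1<\Phi$, and let $\delta>0$. Then there is a state $(\rho',V',0)$ with $[\rho'-\rho]_1<\delta$ and $[V']_q\le[V]_q+C\Phi^{1/m'}$.
\end{lemma}

\begin{proof}[Completion of the proof of Theorem~\ref{T:non}]
Fix $0\le\psi_0\in C_c^\infty(\Omega)$ with $\int\psi_0=2c_0>0$ and $|\partial_1\psi_0|\le U/2$. Given $I$, take a smooth $\zeta:I\to[0,1]$ that vanishes at the ends and equals $1$ at the midpoint. Start from the state
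\[
\rho=U+\zeta\,\partial_1\psi_0,\qquad V=V_0,\qquad R=\nabla\rho^m-\rho V_0-\zeta'\psi_0e_1 .
\]
Choose $\Phi_0>[R]_1$, and then $a$ so small that $a^{q-1}\Phi_0^\omega\le1$. Apply Lemma~\ref{L:A} with $\Phi=(1-a^2/2)^j\Phi_0$, $j=0,1,\dots$, until $[R]_1<1$. The total increase of $[V]_q^q$ is at most
\[
Ca^{1+q}\Phi_0^\omega\sum_{j\ge0}(1-a^2/2)^{j\omega}\le Ca^{q-1}\Phi_0^\omega\le C .
\]
Then apply Lemma~\ref{L:B}. We obtain a classical pair $(\bar\rho,V)$ on $I$ with $[V]_q\le C$, independently of $I$, and with $\bar\rho=U$ at both ends. If the tolerances $\delta$ add up to less than $c_0$, then $\int x_1\bar\rho\le-c_0$ at the midpoint, whereas $\int x_1U=0$.

Join these pairs over the intervals $I=[1-2^{-n},1-2^{-n-1}]$, $n\ge0$. Then $V\in L^{q_*,\infty}_{x,t}$, and $\bar\rho_t$ has no narrow limit as $t\to1$.
\end{proof}

\subsubsection{Transport by packets}

Both lemmas use the following construction, which depends on a small $\delta_0>0$ and then on a much smaller $h>0$.

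\emph{Segments.} Split $I$ into finitely many intervals on which $R$ is within $\delta_0$ in $L^2(\R^d)$ of its value at one time. We work on one such interval $I_0$; the change in $\rho$ will vanish at its ends. For $\chi=b^{-d}\one_{[0,b]^d}$ put
\[
Z_{y,v}=v\int_0^1\chi(\cdot-y-sv)\,ds,\qquad\text{so that}\qquad\nabla\cdot Z_{y,v}=\chi(\cdot-y)-\chi(\cdot-y-v).
\]
We claim that there are $b,L,\alpha>0$ and $\tilde R=\alpha\sum_{i=1}^NZ_{y_i,v_i}$, with every term supported in $\Omega$, such that
\[
|v_i|=L,\qquad\alpha NL=\Phi,\qquad\|R_t-\tilde R\|_2\le2\delta_0\quad\text{for }t\in I_0 .
\]
Indeed, approximate the frozen field in $L^2$ by a step function $\sum_kf_k\xi_k$, compactly supported in $\Omega$, with $|\xi_k|=1$, $f_k\ge0$ and $\sum\|f_k\|_1<\Phi$. As $b,L\to0$, the field $\sum_kf_k*(L^{-1}Z_{0,L\xi_k})$ converges to this step function in $L^2$. It belongs to the $L^2$-closed convex hull of the fields $\Phi L^{-1}Z_{y,v}$ with $|v|=L$ that are supported in $\Omega$. Here we use that $0=Z_{y,v}+Z_{y+v,-v}$ lies in this hull. Approximate it by a rational convex combination, and repeat terms to make the weights equal.

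\emph{Packets.} Fix a nonnegative $\phi\in C_c^\infty(\R^d)$, supported in $[-1,1]^d$, with $\sum_{z\in\mathbb Z^d}\phi(\cdot-z)=1$ and $\phi^{m-1}$ smooth. A product of one-dimensional bumps $e^{-1/(1-s^2)}$, divided by the sum of its integer translates, will do. Note that $\int\phi=1$.

Let $h=b/n$, and let $z_l$, $l=1,\dots,n^d$, be the centers of the subcubes of $[0,b]^d$ of side $h$. The function $\chi^h=b^{-d}\sum_l\phi((\cdot-z_l)/h)$ converges to $\chi$ in $L^2$ as $h\to0$. Let $\tilde R^h$ be $\tilde R$ with $\chi^h$ in place of $\chi$. From now on, $\lesssim$, $\sim$ and $o(1)$ refer to $h\to0$. They are uniform in $t$, but may depend on everything fixed before $h$.

Divide $I_0$ into \emph{cycles} of equal length $\Theta\sim h^{3/2}$, and each cycle into $N$ equal \emph{subcycles}. Put $\mu=\alpha\Theta n^{-d}\sim h^{d+3/2}$. In each cycle we use $Nn^d$ packets of mass $\mu$, indexed by $k=(i,l)$:
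\[
\theta_k=\frac\mu{\det A_k}\,\phi\big(A_k^{-1}(x-x_k)\big),\qquad j_k=\theta_k\big(\dot x_k+\dot A_kA_k^{-1}(x-x_k)\big).
\]
The points $x_k(t)$ and the positive definite matrices $A_k(t)\le h\,\mathrm{Id}$ will be continuous and piecewise smooth. Thus $\partial_t\theta_k+\nabla\cdot j_k=0$. Packet $k$ first rests at $y_i+z_l$ with $A_k=h\,\mathrm{Id}$. It is \emph{active} during part of the $i$-th subcycle, when it shrinks, travels along $v_i$ and expands again. Afterwards it rests at $y_i+z_l+v_i$ with $A_k=h\,\mathrm{Id}$.

Let $\Gamma$ be affine in $t$ and equal to $\sum_k\theta_k$ at both ends of the cycle. By the choice of $\mu$, we have $\partial_t\Gamma=-\nabla\cdot\tilde R^h$. Define
\[
\rho'=\rho-\Gamma+\sum_k\theta_k=:\rho^\flat+\theta,\qquad j=\sum_kj_k,
\]
where $\theta$ is the sum of the active packets. Then $\rho'=\rho$ at the ends of each cycle. Resting packets have height $\lesssim\Theta$ and bounded overlap, so
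\begin{equation}\label{flat}
\|\rho^\flat-\rho\|_{W^{1,\infty}}\lesssim\Theta/h=o(1),\qquad\|\rho'-\rho\|_1\lesssim\Theta=o(1).
\end{equation}
For small $h$, the triple $(\rho',V',R')$ is a state provided that $V'$, $R'$ have the required smoothness and support and
\begin{equation}\label{new}
\rho'V'+R'=\rho V+(R-\tilde R^h)+j+\nabla(\rho'^m-\rho^m).
\end{equation}

\subsubsection{Proof of Lemma~\ref{L:A}}

The packets will be flattened in the direction of travel, so that most of the diffusive flux is parallel to the transport flux.

Give the packets disjoint time slots of length $\tau=\Theta/(Nn^d)=\mu L/\Phi$. Thus only one is active at a time. In the first fraction $a^2/8$ of its slot, $A_k$ moves affinely from $h\,\mathrm{Id}$ to a matrix $A_*$, and in the last such fraction it moves back. In between, the packet travels in the direction $\xi=v_i/L$ with constant speed $w$, so that $\mu w=\Phi/(1-a^2/4)$.

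The matrix $A_*$ has eigenvalue $ar$ along $\xi$ and $r$ on $\xi^\perp$. With $\lambda=\mu/(ar^d)$ and $C_1=\sup|\nabla\phi^m|/\phi<\infty$, we define $r$ by
\begin{equation}\label{rdef}
4C_1\lambda^{m-1}=arw,\qquad\text{that is,}\qquad4C_1\lambda^mr^{d-1}=\mu w .
\end{equation}
Then $r\sim\mu^{m/\kappa}\ll\mu^{1/d}\ll h$ and $\lambda\to\infty$. Eliminating $\lambda$ gives $w\le Ca^{-1}\Phi^{1/m'}r^{-\kappa/m}$.

Let $\psi$ be a fixed cutoff function equal to $1$ on $[-1,1]^d$. Put $W=a^2w\,\psi(A_*^{-1}(x-x_k))\,\xi$ during travel and $W=0$ otherwise. Set $V'=V+W$, and define $R'$ by \eqref{new}. Since $q\kappa/m=d$,
\[
\|W\|_q^q\le Ca^{2q}w^q\,ar^d\le Ca^{1+q}\Phi^\omega .
\]
As $V$ is bounded and $|\supp W|=o(1)$, this gives the bound for $[V']_q^q$, and also $\|W\|_1=o(1)$.

Next write $R'=(R-\tilde R^h)+R_1+R_2$, where
\[
R_1=j+\nabla\theta^m-\theta W,\qquad R_2=\nabla(\rho'^m-\rho^m-\theta^m)-(\rho'-\rho)V-\rho^\flat W .
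\]
Throughout the slot $A_k\ge A_*$, so \eqref{rdef} implies
\begin{equation}\label{slot}
\|\nabla\theta^m\|_1\le\tfrac14\mu w,\qquad\|\nabla\theta\|_1\lesssim\lambda r^{d-1}=o(1),\qquad\int\theta^m\lesssim r=o(1).
\end{equation}

We first show that $\|R_2\|_1=o(1)$. We have
\[
\tfrac1m\nabla\big(\rho'^m-(\rho^\flat)^m-\theta^m\big)=(\rho'^{m-1}-\theta^{m-1})\nabla\theta+\big(\rho'^{m-1}-(\rho^\flat)^{m-1}\big)\nabla\rho^\flat .
\]
For every $\eps>0$, the first factor in parentheses is at most $\eps\theta^{m-1}+C_\eps$, with $C_\eps$ independent of $h$. The second is $\lesssim(1+\theta^m)\one_{\{\theta>0\}}$, and $|\{\theta>0\}|\le Ch^d$. The claim follows from \eqref{slot}, \eqref{flat} and $\|W\|_1=o(1)$.

While the packet changes shape, $\|j\|_1\lesssim\mu h/\tau=o(1)$, so $\|R_1\|_1\le\Phi/3$ for small $h$. During travel, \eqref{rdef} gives
\[
\nabla\theta^m=\theta w(g_1\xi+g_2),\qquad|g_1|\le\tfrac14,\quad g_2\perp\xi,\quad|g_2|\le\tfrac a4,\quad\int\theta g_1=0 .
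\]
Thus $R_1=\theta w\,[(1-a^2+g_1)\xi+g_2]$. Since $\sqrt{s^2+|g_2|^2}\le s+|g_2|^2$ for $s\ge\frac12$,
\[
\|R_1\|_1\le\mu w\big(1-a^2+\tfrac{a^2}{16}\big)\le\big(1-\tfrac{11}{16}a^2\big)\Phi .
\]
Finally, $\|R-\tilde R^h\|_1\le C\delta_0+o(1)$. Choose $\delta_0$ small and then $h$ small. \qed

\subsubsection{Proof of Lemma~\ref{L:B}}

Now the packets shrink slowly and many at a time, while only one travels.

Let $A_k=s_k\,\mathrm{Id}$. Divide the middle half of the $i$-th subcycle into $n^d$ slots of length $\tau=\mu L/(2\Phi)$, one for each packet $(i,l)$. During its slot the packet travels with speed $w=2\Phi/\mu$ and has size $r$, where
\[
\mu^mr^{-\kappa}=2\Phi .
\]
Put $\lambda(s)=\mu s^{-d}$ and $u(s)=s^{-1}\max\{1,\lambda(s)^{m-1}\}$. For small $h$ we have $r<h$, $\lambda(r)>1$ and $u(r)=w$. Immediately before its slot, the packet shrinks from size $h$ to size $r$ according to $\dot s_k=-u(s_k)$. Immediately afterwards, it expands according to $\dot s_k=u(s_k)$. Each of these phases lasts at most $h^2\ll\Theta$, so they fit into the subcycle. At all times $|j_k|\le Cu(s_k)\theta_k$.

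Let $D_k=x_k+s_k(-1,1)^d$, and let $D$ be the union of these cubes over the active packets. Each point lies in at most $2^{d+1}+1$ of them. Moreover $|D|\lesssim h^d(1+h^2/\tau)=o(1)$.

Take $R'=0$ and solve \eqref{new} for $V'$. In $\Omega$ this gives
\[
V'-V=\nabla p(\rho')-\nabla p(\rho)+\Big(\frac\rho{\rho'}-1\Big)(V-\nabla p(\rho))+\frac j{\rho'}+\frac{R-\tilde R^h}{\rho'} .
\]
Let $M\ge1$, depending only on $\rho$, bound $\rho^\flat$, $1/\rho^\flat$ and $|\nabla\rho^\flat|$ in $\Omega$ for small $h$. The last term has $L^q$ norm at most $CM\delta_0+o(1)$. By \eqref{flat}, the remaining terms add up to $o(1)$ uniformly outside $D$. On $D$, the second and third terms are bounded. It therefore suffices to prove
\begin{equation}\label{goal}
\int_D\big(|\nabla p(\rho')|+|j|/\rho'\big)^q\le C\Phi^\omega+o(1).
\end{equation}

Write $\lambda_k=\lambda(s_k)$. We claim that on $D$, with sums over active packets,
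\begin{equation}\label{pt}
|\nabla p(\rho')|+\frac{|j|}{\rho'}\le C_M+C\sum_{\lambda_k\ge M}\frac{\lambda_k^{m-1}}{s_k}\one_{D_k}+C_M\sum_{\lambda_k<M}\frac{\lambda_k}{s_k}\one_{D_k}.
\end{equation}
For $j$, this follows from $\theta_k/\rho'\le\min\{1,CM\lambda_k\}$. For $\nabla p(\rho')$ with $m\le2$, use $\rho'^{m-2}\le\min\{\theta_k^{m-2},M^{2-m}\}$ and the boundedness of $\nabla\phi^{m-1}$. If $m>2$, take the smallest $s_k$ among the cubes that contain the point, and use $\rho'\le M+C\lambda_k$ and $|\nabla\rho'|\le M+C\lambda_k/s_k$.

The packets follow the same schedule, shifted by multiples of $\tau$. Hence at most $C\big(1+\frac s{u(s)\tau}\big)$ of the active ones have size in $[s,2s]$. We raise \eqref{pt} to the power $q$, use the bounded overlap, and sum over the dyadic sizes $s=2^\nu r\le h$. The term $1$ in this count, applied to the first sum in \eqref{pt}, contributes at most
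\[
C\sum_s\lambda(s)^{(m-1)q}s^{d-q}=C\sum_s\mu^{(m-1)q}s^{-d(m-1)}\le C(\mu^mr^{-\kappa})^\omega\le C\Phi^\omega .
\]
The constant term in \eqref{pt} contributes $o(1)$. Since $\tau\sim\mu=\lambda(s)s^d$, all the other contributions are
\[
\lesssim\sum_{\lambda(s)\ge1}s^{2-q}\lambda(s)^{(m-1)(q-1)-1}+\sum_{\lambda(s)\le2^dM}\big(s^{d-q}\lambda(s)^q+s^{2-q}\lambda(s)^{q-1}\big)\lesssim h^{2-q}=o(1).
\]
Here we used $(m-1)(q-1)=(m-1)(d-1)/\kappa<1$ and $q<2\le d$. This proves \eqref{goal}. Choose $\delta_0$ with $M\delta_0\le\Phi^{1/m'}$, and then $h$ small. \qed

\subsection{Proof of Theorem~\ref{T:energy}}

By Lemma~\ref{L:uniq}, it suffices to find a pair that is classical for $t<1$, with $V$ in the stated class and $\nabla\bar\rho^{(q+m-1)/2}\notin L^2(Q_1)$.

Take disjoint intervals $I_n\subset(0,1)$, $n\ge n_0$, accumulating only at $t=1$. Outside them let $(\bar\rho,V)=(U,V_0)$. On $I_n$, of length $\tau$, put
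\[
\bar\rho=U+\zeta(t)\,\lambda\eps\,\partial_1\Big[\psi\Big(\frac{x-x_0}b\Big)\sin\frac{x_1}\eps\Big],\qquad j=-\zeta'(t)\,\lambda\eps\,\psi\Big(\frac{x-x_0}b\Big)\sin\frac{x_1}\eps\;e_1,
\]
and define $V$ by \eqref{kin}. Here $\psi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. The cutoff $\zeta\in C_c^\infty(I_n)$ equals $1$ on the middle half of $I_n$ and satisfies $|\zeta'|\le C/\tau$. We take $\lambda=c\min_{B_b(x_0)}U$, with $c$ so small that $U/2\le\bar\rho\le2U$.

For each choice of parameters below, $\eps/b\to0$ as $n\to\infty$. On $B_b(x_0)$ we also have $U\le C\lambda$ and $\eps|\nabla U|/\lambda\to0$. Therefore, for large $n$,
\[
|V-V_0|\le C\Big(1+\frac{\lambda^{m-1}}\eps+\frac\eps\tau\Big)\one_{B_b(x_0)},\qquad
H_n:=\int_{I_n}\!\int\big|\nabla\bar\rho^{\frac{q+m-1}2}\big|^2\ge c\,\tau b^d\lambda^{q+m-1}\eps^{-2}.
\]
\begin{itemize}
\item If $q<m-1$, take $x_0=(1-\frac1n)e_1$, $b=\tau=n^{-2}$ and $\eps=\lambda^{m-1}$. Then $\lambda$ is comparable to $e^{-n/2}$, the drift is bounded, and $H_n\ge c\,n^{-2-2d}\lambda^{q-m+1}\to\infty$.
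\item If $q_2<2$, take $x_0=0$, $b=\frac12$, $\eps=2^{-n}$ and $\tau=\eps^2$. Then $V\in L^{\infty,q_2}_{x,t}$, because $\sum_n2^{-n(2-q_2)}<\infty$, and $H_n\ge c$.
\item If $q_1<2$, take $x_0=0$, $\eps=2^{-n}$, $b=\eps^{q_1/d}$ and $\tau=n^{-2}$. Then $V\in L^{q_1,\infty}_{x,t}$ and $H_n\ge c\,n^{-2}\eps^{q_1-2}\to\infty$.
\end{itemize}
In each case $V$ is supported in $\overline{B_1}$ and belongs to $L^{q_1,q_2}_{x,t}$, while $\sum_nH_n=\infty$. \qed

\end{document}
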